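\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}

\title{Large deviations and max-stability through a single truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kupper and Zapata that, for a max-stable monetary risk measure on a metric space, the Large Deviation Principle (LDP) and the Laplace Principle (LP) are equivalent and determine the rate function. To obtain the LP, we truncate a function at the lowest level that leaves its risk unchanged. A single use of max-stability shows that Markov's inequality becomes sharp at this level, so no integral representation, fine partition or covering is needed. For the converse, one family of test functions gives both bounds of the LDP and identifies the rate function. We also give direct proofs of the two representation theorems of the same paper.
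\end{abstract}

\section{Introduction}

The exponential asymptotics of random variables $(X_n)_{n\in\mathbb{N}}$ in a metric space $S$ can be described through sets or through functions. The \emph{Large Deviation Principle} (LDP) bounds the limit points of $\frac1n\log\mathbb{P}(X_n\in A)$ in terms of a rate function $I$, while the \emph{Laplace Principle} (LP) asserts that
\[
\lim_{n\to\infty}\frac1n\log\mathbb{E}\big[e^{nf(X_n)}\big]=\sup_{x\in S}\{f(x)-I(x)\}
\]
for bounded continuous $f$. Varadhan~\cite{varadhan} derived the LP from the LDP. The converse goes back to Bryc~\cite{bryc}, and Comman~\cite{comman} obtained it on normal spaces without compactness of the sublevel sets of $I$. The non-probabilistic content of these results was studied by Akian~\cite{akian}, Bell and Bryc~\cite{bell} and Puhalskii~\cite{puhalskii}, among others.

Kupper and Zapata~\cite{KZ} replaced the limit above by any \emph{monetary risk measure} $\phi$, that is, a normalized monotone functional that commutes with the addition of constants. The role of the exponential decay rate is then played by
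\[
J_A:=\inf_{r\in\R}\phi(r1_{A^c}).
\]
Their main theorem \cite[Theorem 3.1]{KZ} states that the LDP and the LP are equivalent as soon as $\phi$ is \emph{max-stable}, meaning that $\phi(f\vee g)\le\phi(f)\vee\phi(g)$, and that the rate function is then the minimal penalty function of $\phi$. No compactness or separability is assumed.

The central step is the upper bound in the LP. The usual proofs cut $f$ into many pieces on which it is almost constant, either by covering a compact sublevel set of $I$ \cite[Section 4.3]{DZ} or by finely partitioning the range of $f$; see \cite[Theorem 1.2.1]{DE} and \cite[Theorem III.13]{hollander}. In \cite{KZ}, the partition is used to prove Cattaneo's maxitive integral representation~\cite{cattaneo}, first for simple functions and then by approximation. The later treatments \cite{KZ2,zapata} also pass through this representation. The converse in \cite{KZ} combines a separation argument with a local formula for the minimal penalty function and a uniqueness result for rate functions.

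The proof in this article uses no auxiliary result about risk measures. Each direction comes from applying $\phi$ to one two-sided pointwise inequality. For the upper bound in the LP, we cut $f$ into just two pieces, near the level
\[
t:=\inf\{b\in\R\colon\phi(f\wedge b)=\phi(f)\}.
\]
The part of $f$ above $t$ can be discarded, and the part below any $a<t$ does not carry the full risk. By max-stability, the thin layer in between must carry it, and on this layer the truncated function is almost constant.

Splitting a function into a truncation and a tail is a standard way to pass from bounded to unbounded functions \cite{DZ,zapata}. There the level tends to infinity and the bounded case is taken as known. Our point is that the level $t$ makes such a split prove the bounded case itself, an argument we have not seen elsewhere. The other ingredients are classical. The lower bound in the LP is Markov's inequality, and the converse uses Urysohn functions as in \cite{bryc,DZ} and \cite[Proposition 3.3]{KZ}, arranged so that the local formula and the uniqueness result are not needed.

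Section~\ref{sec:setting} contains the definitions, and Section~\ref{sec:main} the main theorem with its entire proof. Sections~\ref{sec:local} and~\ref{sec:dual} treat the other two theorems of \cite{KZ}, namely Bryc's lemma under local max-stability and the dual representation under continuity from above.

\section{Max-stable monetary risk measures}\label{sec:setting}

We work on a non-empty metric space $(S,d)$. We write $B_b(S)$ and $C_b(S)$ for the bounded real functions on $S$ that are Borel measurable and continuous, respectively, and we set $\inf\emptyset:=+\infty$.

\begin{definition}
Let $\mathcal{X}$ be $B_b(S)$ or $C_b(S)$. A \emph{monetary risk measure} is a map $\phi\colon\mathcal{X}\to\R$ such that, for $f,g\in\mathcal{X}$ and $c\in\R$,
\begin{itemize}
\item[(N)] $\phi(0)=0$,
\item[(T)] $\phi(f+c)=\phi(f)+c$,
\item[(M)] $f\le g$ implies $\phi(f)\le\phi(g)$.
\end{itemize}
It is \emph{max-stable} if $\phi(f\vee g)\le\phi(f)\vee\phi(g)$ for all $f,g\in\mathcal{X}$.
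\end{definition}

Put $\mathcal{A}:=\{g\in C_b(S)\colon\phi(g)\le0\}$. The \emph{minimal rate function}, or minimal penalty function, is
\begin{equation}\label{eq:Imin}
I_{\min}(x):=\sup_{f\in C_b(S)}\{f(x)-\phi(f)\}=\sup_{g\in\mathcal{A}}g(x),
\end{equation}
where the two suprema agree by (T). It is lower semicontinuous and takes values in $[0,+\infty]$. When $\mathcal{X}=B_b(S)$, the \emph{concentration function} is given on Borel sets by
\[
J_A:=\inf_{r\in\R}\phi(r1_{A^c})=\lim_{r\to-\infty}\phi(r1_{A^c}).
\]
Both the second equality and the monotonicity of $A\mapsto J_A$ follow from (M).

\section{Large deviations and the Laplace principle}\label{sec:main}

In this section $\phi$ is a monetary risk measure on $B_b(S)$, and $I\colon S\to[0,+\infty]$ is a \emph{rate function}, that is, lower semicontinuous and finite at some point.

\begin{definition}
The \emph{LDP} with rate function $I$ holds for $\phi$ if
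\[
-\inf_{{\rm int}(A)}I\le J_A\le-\inf_{{\rm cl}(A)}I\quad\mbox{for all Borel sets }A\subset S.
\]
The \emph{LP} with rate function $I$ holds for $\phi$ if
\[
\phi(f)=\sup_{x\in S}\{f(x)-I(x)\}\quad\mbox{for all }f\in C_b(S).
\]
\end{definition}

The following is \cite[Theorem 3.1]{KZ} together with \cite[Proposition 3.3]{KZ}.

\begin{theorem}\label{thm:main}
If $\phi$ is max-stable, then the LDP and the LP with rate function $I$ are equivalent, and each implies $I=I_{\min}$. The LP implies the LDP and $I=I_{\min}$ even without max-stability.
\end{theorem}

\begin{proof}
LDP $\Rightarrow$ LP: Fix $f\in C_b(S)$ and put $v:=\sup_S(f-I)\in\R$. For real $a<b$ and $r\le\inf f-a$, we have
\[
a+r1_{\{f<a\}}\ \le\ f\wedge b\ \le\ (f\wedge a)\vee\big(b+r1_{\{f<a\}}\big).
\]
Applying $\phi$, using max-stability on the right, and letting $r\to-\infty$ gives
\begin{equation}\label{eq:cut}
a+J_{\{f\ge a\}}\ \le\ \phi(f\wedge b)\ \le\ \phi(f\wedge a)\vee\big(b+J_{\{f\ge a\}}\big).
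\end{equation}

If $a<f(x)$, then $x$ is an interior point of $\{f\ge a\}$, so the first inequality and the LDP give $\phi(f)\ge a-I(x)$. Hence $\phi(f)\ge v$.

The map $b\mapsto\phi(f\wedge b)$ is non-decreasing, is at most $b$, and equals $\phi(f)$ for large $b$. Thus $t:=\inf\{b\colon\phi(f\wedge b)=\phi(f)\}$ is finite, and $\phi(f\wedge a)<\phi(f\wedge b)=\phi(f)$ whenever $a<t<b$. For such $a$ and $b$, the second inequality in \eqref{eq:cut} forces
\begin{equation}\label{eq:sharp}
\phi(f)\le b+J_{\{f\ge a\}}.
\end{equation}
On the closed set $\{f\ge a\}$ we have $I\ge a-v$, so the LDP gives $\phi(f)\le b-a+v$. Letting $a\uparrow t$ and $b\downarrow t$ yields $\phi(f)\le v$.

\medskip
LP $\Rightarrow$ LDP and $I=I_{\min}$: Given a closed set $F$, an open set $G\supset F$ and $r\le0$, take a continuous function $h$ with\footnote{For example $h=r\,d(\cdot,F)/(d(\cdot,F)+d(\cdot,G^c))$. If $F$ or $G^c$ is empty, take $h=r$ or $h=0$, respectively.}
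\begin{equation}\label{eq:test}
r1_{F^c}\ \le\ h\ \le\ r1_{G^c}.
\end{equation}
By (M) and the identity $\phi(h)=\sup_S(h-I)$,
\begin{equation}\label{eq:both}
-\inf_F I\le\phi(h)\le\phi(r1_{G^c})
\qquad\mbox{and}\qquad
J_F\le\phi(h)\le r\vee\big(-\inf_G I\big).
\end{equation}

In the first chain, take $F=\{x\}$ with $x\in G$ and let $r\to-\infty$. This gives $-I(x)\le J_G$, so $-\inf_G I\le J_G$ for every open $G$.

In the second chain, take a real $c<\inf_F I$, the open set $G=\{I>c\}$ and $r=-|c|$. This gives $J_F\le\phi(h)\le-c$, so $J_F\le-\inf_F I$ for every closed $F$. Since $J$ is monotone, the LDP follows.

For $F=\{x\}$, the last choice also gives $I_{\min}(x)\ge h(x)-\phi(h)\ge c$ for every $c<I(x)$. Hence $I_{\min}\ge I$. Conversely, $I_{\min}\le I$, because the LP gives $f-\phi(f)\le I$ for all $f\in C_b(S)$.
\end{proof}

\begin{remark}
The inequalities \eqref{eq:cut} and \eqref{eq:sharp} use neither the LDP nor the continuity of $f$. For max-stable $\phi$ and every $f\in B_b(S)$, they show that
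\[
\phi(f)=\sup_{a\in\R}\big\{a+J_{\{f\ge a\}}\big\},
\]
and that the supremum is approached as $a\uparrow t$. The maxitive integral representation of \cite{cattaneo} and \cite[Proposition 2.2]{KZ} is therefore a by-product of the proof.
\end{remark}

\begin{remark}
The inequality $\phi(f)\ge v$ used only the lower bound of the LDP, without max-stability, and $\phi(f)\le v$ used only the upper bound. Consider monetary risk measures $\underline\phi\le\overline\phi$ on $B_b(S)$, where $\overline\phi$ is max-stable. If $\underline\phi$ satisfies the lower bound and $\overline\phi$ the upper bound, then $v\le\underline\phi(f)\le\overline\phi(f)\le v$, so both satisfy the LP. Conversely, if both satisfy the LP, then both satisfy the LDP. This is the equivalence for pairs in \cite[Proposition 5.2]{KZ}. The classical case is that of the lower and upper limits of $\frac1n\log\mathbb{E}[e^{nf(X_n)}]$.
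\end{remark}

The proof also covers the extensions to general and to normal spaces noted in \cite{KZ}. The first implication holds on any topological space. The second needs only closed points and the functions in \eqref{eq:test}, which Urysohn's lemma provides on every normal Hausdorff space.

\section{Locally max-stable monetary risk measures}\label{sec:local}

Again $\phi$ is a monetary risk measure on $B_b(S)$. For compact $K\subset S$, let $C^K(S)$ be the lattice of real functions on $S$ that are constant on $K^c$ and have a continuous restriction to $K$.

\begin{definition}
The risk measure $\phi$ is \emph{locally max-stable} if $\phi(f\vee g)\le\phi(f)\vee\phi(g)$ whenever $K$ is compact and $f,g\in C^K(S)$.
\end{definition}

The next result is \cite[Theorem 4.1]{KZ}, where it is deduced from the dual representation on compact sets and a comparison of local rate functions. Both can be avoided by applying the covering argument of Bryc~\cite{bryc} and Bell and Bryc \cite[Lemma 3.2]{bell} directly, with one additional piece for $K^c$.

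\begin{theorem}
Let $\phi$ be locally max-stable, and assume one of the following:
\begin{itemize}
\item[(A)] For each $M>0$, some compact $K$ satisfies $J_{K^c}\le-M$.
\item[(B)] There is $L\in\R$ such that, for each $\varepsilon>0$, some compact $K$ satisfies $J_{K^c}\le-L+\varepsilon$ and $I_{\min}\le L+\varepsilon$ on $K^c$.
\end{itemize}
Then the LP and the LDP hold with rate function $I_{\min}$. Under (A), the sublevel sets of $I_{\min}$ are compact.
\end{theorem}

\begin{proof}
By \eqref{eq:Imin}, $\phi(f)\ge\sup_S(f-I_{\min})$ for $f\in C_b(S)$. For the reverse inequality it suffices, by (T), to show that $\phi(f)\le0$ whenever $f<I_{\min}$ everywhere.

For such $f$, the open sets $\{g>f\}$, $g\in\mathcal{A}$, cover $S$. Let $K$ be compact, and let $m\in\R$ satisfy $f\le m$ on $K^c$. Choose $g_1,\dots,g_n\in\mathcal{A}$ whose sets cover $K$. For $r\le\min_i\inf g_i$,
\[
f\le(m+r1_K)\vee\bigvee_{i=1}^n\big(g_i1_K+r1_{K^c}\big).
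\]
All functions on the right lie in $C^K(S)$, and $g_i1_K+r1_{K^c}\le g_i$. Applying $\phi$ and letting $r\to-\infty$ gives
\[
\phi(f)\le(m+J_{K^c})\vee0.
\]
Under (A), the choice $m=M=\|f\|_\infty+1$ gives $\phi(f)\le0$. Under (B), the choice $m=L+\varepsilon$ gives $\phi(f)\le2\varepsilon$ for every $\varepsilon>0$.

Hence $\phi(f)=\sup_S(f-I_{\min})$ on $C_b(S)$. Taking $f=0$ shows that $I_{\min}$ is a rate function, and the LDP follows from Theorem~\ref{thm:main}. Finally, if $K$ is compact and $J_{K^c}<-c$, then $I_{\min}>c$ on $K^c$ by the lower bound of the LDP. Thus, under (A), each set $\{I_{\min}\le c\}$ is a closed subset of a compact set.
\end{proof}

\section{Dual representation under continuity from above}\label{sec:dual}

Now $\phi$ is a monetary risk measure on $C_b(S)$. It is \emph{continuous from above} if $\phi(f_n)\downarrow0$ whenever $f_n\downarrow0$ pointwise. For a Borel probability measure $\mu$, let
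\[
\phi^\ast(\mu):=\sup_{f\in C_b(S)}\Big\{\int f\,{\rm d}\mu-\phi(f)\Big\}=\sup_{g\in\mathcal{A}}\int g\,{\rm d}\mu.
\]

The last result is \cite[Theorem 2.1]{KZ}. Its main implication, (i) $\Rightarrow$ (iii), is proved there through convex duality and essential suprema. For Polish spaces, Bell and Bryc \cite[Theorem 2.1]{bell} had obtained the representation by means of the Stone--\v{C}ech compactification. Here it follows from the covering used above and another split into two pieces.

Measures are needed only for condition (iv), which is a statement about them. For that condition we use the classical Daniell--Stone theorem \cite[Theorem 4.5.2]{dudley}: a positive linear functional $\ell$ on $C_b(S)$, with $\ell(1)=1$ and $\ell(g_n)\to0$ whenever $g_n\downarrow0$, is integration against a Borel probability measure. The arguments for (iv) $\Rightarrow$ (iii) and for compactness are variants of those in \cite{bell}.

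\begin{theorem}
Let $S$ be separable and $\phi$ continuous from above. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\phi$ is max-stable.
\item[(ii)] $\mathcal{A}$ is closed under finite maxima.
\item[(iii)] $\phi(f)=\max_{x\in S}\{f(x)-I_{\min}(x)\}$ for every $f\in C_b(S)$.
\item[(iv)] $\phi$ is convex, and $\phi^\ast(\mu)=\int I_{\min}\,{\rm d}\mu$ for every Borel probability measure $\mu$.
\item[(v)] $\mathcal{A}=\{f\in C_b(S)\colon f\le\gamma\}$ for some $\gamma\colon S\to(-\infty,+\infty]$.
\end{itemize}
Moreover, the sublevel sets of $I_{\min}$ are compact.
\end{theorem}

\begin{proof}
If $\phi(f)=0$, then $f\le I_{\min}$. By (T), condition (iii) says exactly that every such $f$ equals $I_{\min}$ at some point.

(i) $\Rightarrow$ (iii): Suppose that $\phi(f)=0$ and $f<I_{\min}$ everywhere. The open sets $\{g>f\}$ with $\phi(g)<0$ cover $S$, and by separability countably many of them do. Taking finite maxima, we obtain a non-decreasing sequence $(g_n)$ with $\phi(g_n)<0$ and $\bigcup_n\{g_n>f\}=S$. The functions
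\[
h_n:=\big(f-n(g_n-f)^+\big)\vee(-1)
\]
decrease to $-1$ and satisfy $f\le g_n\vee h_n$. Hence $0=\phi(f)\le\phi(g_n)\vee\phi(h_n)<0$ for large $n$, a contradiction.

(iii) $\Rightarrow$ (v) $\Rightarrow$ (ii) $\Rightarrow$ (i): For the first implication take $\gamma=I_{\min}$. The second is immediate. For the third, apply (ii) to $f-c$ and $g-c$, where $c=\phi(f)\vee\phi(g)$.

(iii) $\Rightarrow$ (iv): A supremum of affine maps is convex. Also $\mathcal{A}=\{g\in C_b(S)\colon g\le I_{\min}\}$, so $\phi^\ast(\mu)\le\int I_{\min}\,{\rm d}\mu$. The bounded Lipschitz functions $x\mapsto n\wedge\inf_y\{I_{\min}(y)+n\,d(x,y)\}$ belong to $\mathcal{A}$ and increase to $I_{\min}$ by lower semicontinuity. Monotone convergence gives equality.

(iv) $\Rightarrow$ (iii): Let $\phi(f)=0$. The convex map $\phi$ is Lipschitz in the supremum norm by (M) and (T). The Hahn--Banach theorem therefore provides a subgradient at $f$, that is, a linear $\ell$ with $\ell(g)\le\phi(f+g)$ for all $g\in C_b(S)$. In particular,
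\[
\ell(g)\le\big(\|f\|_\infty+\phi(\lambda g)\big)/\lambda\quad\mbox{for all }\lambda>0.
\]
Letting $\lambda\to\infty$ gives $\ell(g)\le\sup g$, so $\ell$ is positive and $\ell(1)=1$. If $g_n\downarrow0$, the same bound gives $\lim_n\ell(g_n)\le\|f\|_\infty/\lambda$ for all $\lambda>0$, so $\ell(g_n)\to0$. Thus $\ell$ is integration against a Borel probability measure $\mu$. From $\ell(g-f)\le\phi(g)$ we obtain
\[
\int I_{\min}\,{\rm d}\mu=\phi^\ast(\mu)\le\int f\,{\rm d}\mu.
\]
Since $f\le I_{\min}$, the two functions agree at some point.

Finally, suppose that a sequence $(x_n)$ in $\{I_{\min}\le c\}$ has no convergent subsequence. Then the sets $F_n:=\{x_k\colon k\ge n\}$ are closed and decrease to $\emptyset$, so $u_n:=(c+1-n\,d(\cdot,F_n))^+\downarrow0$. But $\phi(u_n)\ge u_n(x_n)-I_{\min}(x_n)\ge1$, contradicting continuity from above. The closed set $\{I_{\min}\le c\}$ is therefore compact.
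\end{proof}

\end{document}
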